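\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks

\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Irregular vertex operators of arbitrary ranks]{Irregular vertex operators of arbitrary ranks, with an application to irregular conformal blocks}
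\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagoya proved that an irregular vertex operator of the Virasoro algebra exists uniquely when one of the two colliding points is regular and the other has integer rank. We consider vertex operators among three modules of arbitrary integer or half-integer ranks. We find the necessary and sufficient condition for their existence and parametrize all of them. Uniqueness fails in every case except those already known. When both colliding points have positive integer rank and the irregular target is given by the free field fusion rule, we supply an additional condition that restores uniqueness: there is exactly one vertex operator for each tuple of complex screening charges, and it has an explicit formula. As an application, we define irregular conformal blocks with any number of irregular singular points.
\end{abstract}
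\maketitle

\section{Introduction}

A regular vertex operator of the Virasoro algebra is fixed by its commutation relations and by three conformal dimensions. This rigidity allows one to define conformal blocks as expectation values of products of vertex operators \cite{BPZ}. At an irregular singular point, the highest weight vector is replaced by a vector $\ket\Lambda$ with
\[
L_n\ket\Lambda=\Lambda_n\ket\Lambda\quad(r\le n\le 2r),\qquad L_n\ket\Lambda=0\quad(n>2r),
\]
which generates an irregular Verma module $V^{[r]}_\Lambda$. Nagoya \cite[Theorem 2.12]{N15} showed that the rigidity survives when a primary field acts on such a module. If $\Lambda_{2r}\neq0$, then for each conformal dimension and each $\beta_r$ there is exactly one vertex operator $\Phi(z):V^{[r]}_\Lambda\to V^{[r]}_{\Lambda'}$ with
\[
\Phi(z)\ket\Lambda=z^\alpha\exp\Big(\sum_{j=1}^r\beta_jz^{-j}\Big)\big(\ket{\Lambda'}+O(z)\big).
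\]

The opposite situation, an irregular field acting on an ordinary Verma module, was settled in \cite{N18}, where operators between modules of half-integer rank were also proposed. More recently, Nagoya and Nakagawa obtained the operators of \cite{N15} by degeneration and proved the expansions of the Painlev\'e tau functions conjectured there \cite{NN}. Related existence and uniqueness theorems are known for irregular vectors \cite{N26a} and for the Neveu--Schwarz algebra \cite{N26b}.

These theorems do not cover an irregular field acting on an irregular module. Examples of such operators are the confluent primary fields of Nagoya and Sun \cite{NS}, and their exponential singularities are built into the irregular vertex algebras of Ikeda and Shamoto \cite{IS}. Further examples come from an integer number of screening integrals \cite{NS}, \cite{GT}. The general case was raised in \cite[Section 2.2]{N15}. It was observed there that the solutions are not unique when the ranks are one, and the question of which conditions should be added was left open.

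In this paper, we let a field of weight $\Gamma=(\Gamma_p,\ldots,\Gamma_{2p})$ act from $V^{[r]}_\Lambda$ to an irreducible module $V^{[s]}_{\Lambda'}$. The three ranks may be any non-negative integers or half-integers, the central charge is arbitrary, and neither the exponential factor nor the leading vector is prescribed. We prove that a non-zero vertex operator exists if and only if
\begin{equation}\label{fusion}
\Lambda'_n=\Lambda_n+\Gamma_n\qquad\text{for all }n>p+r,
\end{equation}
and we parametrize all vertex operators (Theorem \ref{thm_all}). The operator is unique only when one colliding point is regular and the other has integer rank.

We then turn to the additional conditions. Suppose that both colliding points have positive integer rank, with free field parameters $\lambda$ and $\mu$, and that the target is the Fock space of rank $s\geq1$ with parameters $\lambda_n+\mu_n$ $(n\ge1)$. The potential of the two points has $p+r-s+1$ critical points that tend to $0$ with $z$. For any assignment of complex screening charges to these points, there is a unique vertex operator up to a constant (Theorem \ref{thm_charges}). This includes the cases in which the leading parameters cancel and the rank drops. If the rank does not drop, the charges are the eigenvalues of commuting operators acting on the space of all vertex operators, so that the additional conditions are finitely many eigenvalue equations (Theorem \ref{thm_J}).

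The triangularity in Lemma \ref{lem_dual} is, for integer rank, Nagoya's \cite[Lemma 2.22]{N15}. Distributing screening variables among critical points is familiar from \cite{GT} and from the filling fractions of Penner type matrix models \cite{NR}. Our explicit formula is a formal $\beta$-ensemble integral, of the kind explained for matrix integrals in \cite{Ey}. Polynomial interpolation in the number of screenings was used for irregular vertex operators in \cite{N18} and \cite{NN}. All series in this paper are formal. For half-integer ranks and for other targets, we describe all vertex operators but do not select preferred ones.

The paper has two further sections. Section 2 contains the definitions, the three theorems and their proofs. In Section 3, we define conformal blocks with any number of irregular singular points and work out the case of two points of rank one.

\section{Irregular vertex operators}

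\subsection{Modules}

We fix $c\in\C$ and consider representations of the Virasoro algebra $\Vir$ in which
\[
[L_i,L_j]=(i-j)L_{i+j}+\frac{c}{12}(i^3-i)\delta_{i+j,0}.
\]
Let $r\in\Z_{\ge0}$ and $\Lambda=(\Lambda_r,\ldots,\Lambda_{2r})$, where $(\Lambda_{2r-1},\Lambda_{2r})\ne(0,0)$ if $r>0$. We put $\Lambda_n=0$ for all other $n$. The module $V^{[r]}_\Lambda$ is induced from the relations $L_n\ket\Lambda=\Lambda_n\ket\Lambda$ $(n\ge r)$. It has the basis
\begin{equation}\label{PBW}
L_{n_1}\cdots L_{n_l}\ket\Lambda\qquad(n_1\le\cdots\le n_l<r),
\end{equation}
and $\epsilon(u)$ denotes the coefficient of $\ket\Lambda$ in $u$. The \emph{order} of $\Lambda$ is $0$ if $r=0$, and is otherwise the largest $n$ with $\Lambda_n\ne0$. The \emph{rank} is half the order, so it is $r$ or $r-1/2$.

Write $c=1-12\rho^2$. For $r\geq1$ and $\mu=(\mu_0,\ldots,\mu_r)$ with $\mu_r\ne0$, the Fock space is
\[
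\F_\mu=\C[x_1,x_2,\ldots]\ket\mu,\qquad \ket\mu=\exp\Big(\sum_{n=1}^r\mu_nx_n\Big).
\]
On it we set $a_0=\mu_0$, $a_n=\partial/\partial x_n$ and $a_{-n}=nx_n$ $(n\ge1)$, and
\[
L_n=\frac12\sum_{j\in\Z}:a_{n-j}a_j:-(n+1)\rho a_n.
\]
With $\mu_j=0$ for $j>r$, put
\[
\ell_n(\mu)=\frac12\sum_{j=0}^n\mu_j\mu_{n-j}-(n+1)\rho\mu_n,\qquad
\Lambda(\mu)=(\ell_r(\mu),\ldots,\ell_{2r}(\mu)).
\]
The natural map $V^{[r]}_{\Lambda(\mu)}\to\F_\mu$ is an isomorphism. Indeed, if $\deg x_n=n$, then $L_{r-n}-\mu_ra_{-n}$ raises the degree by less than $n$, so the map is triangular on the basis \eqref{PBW}. Every weight of positive integer rank is of the form $\Lambda(\mu)$.

Let $K=\C((z^{1/N}))$, where $N$ is a positive integer that may always be replaced by a multiple. For a vector space $M$, put $\widehat M=M((z^{1/N}))$. If $u\in\widehat M$ has leading term $u_0z^a$, we set $|u|=e^{-a}$. This is a complete ultrametric norm, and all limits refer to it. We write $o(1)$ for an element of norm less than one, and \emph{reduction} means reduction modulo $o(1)$. For $\alpha\in\C$ and $Q\in z^{-1/N}\C[z^{-1/N}]$, the derivative $\partial_z$ acts on $z^\alpha e^Q\widehat M$ in the usual way. This space depends only on $\alpha$ modulo $\frac1N\Z$, and we measure its elements after dropping $z^\alpha e^Q$.

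\subsection{Vertex operators}

Take three modules $V^{[p]}_\Gamma$, $V^{[r]}_\Lambda$ and $V^{[s]}_{\Lambda'}$. Let $U_\Gamma\subset V^{[p]}_\Gamma$ be the subspace generated from $\ket\Gamma$ by the $L_j$ with $j\ge0$.

\begin{dfn}\label{def_VO}
A vertex operator of weight $\Gamma$ from $V^{[r]}_\Lambda$ to $V^{[s]}_{\Lambda'}$ with exponents $(Q,\alpha)$ is a family of linear maps
$\Phi(u,z):V^{[r]}_\Lambda\to z^\alpha e^Q\widehat V^{[s]}_{\Lambda'}$,
linear in $u\in U_\Gamma$, such that for all $n\in\Z$
\begin{equation}\label{comrel}
[L_n,\Phi(u,z)]=z^{n+1}\partial_z\Phi(u,z)+\sum_{j\ge0}\binom{n+1}{j+1}z^{n-j}\Phi(L_ju,z).
\end{equation}
We write $\Phi(z)=\Phi(\ket\Gamma,z)$ and $v=\Phi(z)\ket\Lambda$.
\end{dfn}

For $p=0$, this is the commutation relation of a primary field of dimension $\Gamma_0$. For $\Gamma=\Lambda(\lambda)$, the operators of \cite{N15} are families in $\lambda$ satisfying
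\begin{equation}\label{comrel_D}
[L_n,\Phi(z)]=\Big(z^{n+1}\partial_z+\sum_{j\ge0}\binom{n+1}{j+1}z^{n-j}\mathcal D_j\Big)\Phi(z),
\end{equation}
where $\mathcal D_j=D_j+\ell_j(\lambda)$ and $D_j=\sum_{i=1}^{p-j}i\lambda_{i+j}\partial/\partial\lambda_i$. Since $[\mathcal D_i,\mathcal D_j]=(j-i)\mathcal D_{i+j}$, such a family gives a solution of \eqref{comrel} for each $\lambda$ by
\begin{equation}\label{jets}
\Phi(L_{j_1}\cdots L_{j_l}\ket\Gamma,z)=\mathcal D_{j_l}\cdots\mathcal D_{j_1}\Phi(z).
\end{equation}

Let $d$ be the order of $\Lambda'$, and put
\[
k=p+r,\qquad h=\lfloor d/2\rfloor+1,\qquad X_n=L_n-\Lambda'_n.
\]
For $l\ge h$, define $\pi_l:V^{[s]}_{\Lambda'}\to\C[t_h,\ldots,t_{l-1}]$ by
\[
\pi_l(u)=\sum_{i_h,\ldots,i_{l-1}\ge0}\epsilon\big(X_h^{i_h}\cdots X_{l-1}^{i_{l-1}}u\big)\,t_h^{i_h}\cdots t_{l-1}^{i_{l-1}}.
\]
The sum is finite by Lemma \ref{lem_dual} below, and $\pi_h=\epsilon$.

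\begin{thm}\label{thm_all}
If $s=0$, assume that the Verma module $V^{[0]}_{\Lambda'}$ is irreducible. A non-zero vertex operator of weight $\Gamma$ from $V^{[r]}_\Lambda$ to $V^{[s]}_{\Lambda'}$ exists if and only if \eqref{fusion} holds. In that case $d\le2k$, with equality exactly when one of $\Gamma,\Lambda$ has rank zero and the other has integer rank.

{\rm(i)} If $d=2k$, then the vertex operator is unique up to a constant factor, among all $N$, $Q$ and $\alpha$. It can be normalized so that $v=z^\alpha\exp(\sum_{j=1}^k\beta_jz^{-j})\sum_{n\in\Z_{\ge0}}v_nz^n$ with $v_0=\ket{\Lambda'}$.

{\rm(ii)} If $d<2k$, then a non-zero vertex operator with exponents $(Q,\alpha)$ exists if and only if
\begin{equation}\label{Qcond}
z^kQ=\frac{(-1)^p}{k}\binom kp(\Lambda_k+\Gamma_k-\Lambda'_k)+o(1).
\end{equation}
For every such $Q$ and every $\alpha$, the map $\Phi\mapsto\pi_k(v)$ is a linear bijection from the vertex operators with these exponents onto $z^\alpha e^Q\,\C[t_h,\ldots,t_{k-1}]((z^{1/N}))$.
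\end{thm}

\begin{re}
Part (i) is the case of \cite[Theorem 2.12]{N15} and \cite[Section 2]{N18}, except that the shape of $v$ is now a conclusion. If all three ranks are one, then $h=k=2$. Part (ii) then says that, once \eqref{Qcond} holds, the coefficient of $\ket{\Lambda'}$ in $v$ can be prescribed freely and determines $\Phi$. The same freedom was noticed for $p=0$ and half-integer rank in \cite[Section 3]{N18}. Note also that $Q$ has in general a pole of order $p+r$. For $p,r>0$ this exceeds the order allowed by the ansatz in \cite{N15}.
\end{re}

Next, we formulate the additional conditions. Let $p,r\ge1$, $\Gamma=\Lambda(\lambda)$ and $\Lambda=\Lambda(\mu)$. Put $\kappa_n=\lambda_n+\mu_n$ for $n\ge1$, and assume that these numbers are not all zero. Let $s$ be the largest $n\geq1$ with $\kappa_n\ne0$, and put
\[
m=p+r-s.
\]
The target is $\F_\kappa$, where $\kappa=(\kappa_0,\ldots,\kappa_s)$ and $\kappa_0\in\C$. Set
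\[
S(y)=-\sum_{j=1}^r\frac{\mu_j}{jy^j}-\sum_{j=1}^p\frac{\lambda_j}{j(y-z)^j},\qquad
W=S+\mu_0\log y+\lambda_0\log(y-z),
\]
and $b=y^{r+1}(y-z)^{p+1}$. A prime on a function denotes $\partial_y$. The polynomial $bS'$ reduces to $y^{m+1}(\kappa_s+\kappa_{s-1}y+\cdots+\kappa_1y^{s-1})$. Hence, for suitable $N$, it has exactly $m+1$ zeros $y_0,\ldots,y_m\in K$ with $|y_i|<1$. Let $d_i$ be the distance from $y_i$ to the set $\{0,z\}\cup\{y_j\mid j\ne i\}$.

\begin{lem}\label{lem_saddle}
The zeros $y_i$ are simple, and $|S''(y_i)|\,d_i^2>1$.
\end{lem}
\begin{proof}
We rescale $y$ and lift the simple zeros of the leading part by Hensel's lemma. If $r>p$, put $y=z+\delta u$ with $\delta=z^{(r+1)/(p+1)}$. Then
\[
\delta^{p+1}S'=\mu_r+\lambda_pu^{-p-1}+o(1).
\]
This gives all $p+1$ zeros, with $d_i=|\delta|$ and $|S''(y_i)|d_i^2=|\delta|^{-p}$. The case $p>r$ is symmetric. If $p=r$, put $y=zu$. Then
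\[
z^{r+1}S'=\mu_ru^{-r-1}+\lambda_r(u-1)^{-r-1}+o(1).
\]
The leading part vanishes, simply, where $(1-1/u)^{r+1}=-\lambda_r/\mu_r$. This gives $r+1$ zeros if $s=r$ and $r$ zeros if $s<r$, with $d_i=|z|$ and $|S''(y_i)|d_i^2=|z|^{-r}$. If $s<r$, put also $y=\delta u$ with $\delta=z^{1/(r+1-s)}$. Expanding in $z/y$, we find
\[
\delta^{s+1}S'=\kappa_su^{-s-1}+(r+1)\lambda_ru^{-r-2}+o(1).
\]
This gives the remaining $r+1-s$ zeros, with $d_i=|\delta|$ and $|S''(y_i)|d_i^2=|\delta|^{-s}$.
\end{proof}

Choose $\sigma_i\in K$ with $\sigma_i^2S''(y_i)=-1$, so that $|\sigma_i|<d_i$. For $g=\sum_ng_ny^n\in K[y]$, put
\begin{gather*}
\omega(g)=\sum_{j=0}^r\mu_j\frac{g^{(j)}(0)}{j!}+\sum_{j=0}^p\lambda_j\frac{g^{(j)}(z)}{j!},\qquad
P[g]=\sum_{n\geq0}g_na_n-\omega(g),\\
\osc(g)=\max_{0\le i\le m,\ n\ge1}\big|\sigma_i^ng^{(n)}(y_i)\big|.
\end{gather*}
The operators $P[g]$ commute with one another. They pair $g$ with the Heisenberg current from which the poles at $0$ and $z$ have been removed. The next definition says that what remains is concentrated on the discs $|y-y_i|\le|\sigma_i|$, with charge $\nu_i$ on the $i$-th disc.

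\begin{dfn}
A vertex operator of weight $\Lambda(\lambda)$ from $\F_\mu$ to $\F_\kappa$ has \emph{screening charges} $\nu=(\nu_0,\ldots,\nu_m)\in\C^{m+1}$ if there is a constant $C$ such that
\begin{equation}\label{charges}
\Big|\prod_{j=1}^l\Big(P[g_j]-\sum_{i=0}^m\nu_ig_j(y_i)\Big)v\Big|\le C\prod_{j=1}^l\osc(g_j)
\end{equation}
for all $l\ge0$ and all $g_1,\ldots,g_l\in K[y]$.
\end{dfn}

If $v\neq0$, the choice $l=1$, $g_1=1$ forces $\kappa_0=\lambda_0+\mu_0+\sum_i\nu_i$. Put $W_0(y)=\mu_0\log y-\sum_{j=1}^r\mu_j/(jy^j)$ and
\[
Z_0=\exp\Big(\sum_{j=0}^p\frac{\lambda_j}{j!}W_0^{(j)}(z)\Big),\qquad
Z_1=\prod_ie^{\nu_iW(y_i)}\sigma_i^{\nu_i^2/2-\rho\nu_i}\prod_{i<j}(y_i-y_j)^{\nu_i\nu_j}.
\]
The product $Z_0Z_1$ lies in some $z^\alpha e^QK$. The choice of logarithms changes it by a constant factor.

\begin{thm}\label{thm_charges}
Let $\nu\in\C^{m+1}$ be arbitrary and $\kappa_0=\lambda_0+\mu_0+\sum_i\nu_i$. Up to a constant factor, and among all $N$, $Q$ and $\alpha$, there is exactly one non-zero vertex operator $\Phi_\nu$ of weight $\Lambda(\lambda)$ from $\F_\mu$ to $\F_\kappa$ with screening charges $\nu$. It is given by \eqref{formula} below. In particular,
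\[
\Phi_\nu(z)\ket\mu=Z_0Z_1\big(\ket\kappa+o(1)\big),
\]
and the coefficients of the series in parentheses are polynomials in $\nu$, $\lambda_0$, $\mu_0$ and $\rho$. If $s=\max(p,r)$, then $\Phi_\nu(z)$, as a local function of $\lambda_1,\ldots,\lambda_p$, also satisfies \eqref{comrel_D}.
\end{thm}

The condition $s=\max(p,r)$ fails only if $p=r$ and $\lambda_r+\mu_r=0$. When it holds, the estimates \eqref{charges} can be replaced by eigenvalue equations. Put
\[
E_i=\prod_{j\ne i}\frac{y-y_j}{y_i-y_j},\qquad e_{i,n}=1-(1-E_i^n)^n.
\]
We identify a vertex operator with its vector $v$, as Lemma \ref{lem_reduce} permits.

\begin{thm}\label{thm_J}
Let $s=\max(p,r)$ and $\kappa_0\in\C$. For every vertex operator $v$ of weight $\Lambda(\lambda)$ from $\F_\mu$ to $\F_\kappa$, the limits
\[
J_iv=\lim_{n\to\infty}P[e_{i,n}]v\qquad(i=0,\ldots,m)
\]
exist and are again vertex operators. The $J_i$ commute, and $\sum_iJ_i=\kappa_0-\lambda_0-\mu_0$. For each $\nu\in\C^{m+1}$ with this sum, the vertex operators satisfying $J_iv=\nu_iv$ for all $i$ are exactly the constant multiples of $\Phi_\nu$.
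\end{thm}

The three theorems are proved in the next three subsections.

\subsection{On the space of all vertex operators}

For $f\in yK[y]$, define $L[f]$ by $K$-linearity from $L[y^{n+1}]=L_n$, and put
\[
\chi(f)=\sum_{j\ge0}\frac{\Lambda_jf^{(j+1)}(0)+\Gamma_jf^{(j+1)}(z)}{(j+1)!},\qquad
A[f]=L[f]-f(z)\partial_z-\chi(f).
\]
Here $f(z)$ is the value at $y=z$. Let $\fa$ consist of the $f\in y\C[y,z]$ for which $y^r(y-z)^p$ divides $f'$, and let $\fb=\{f\in\fa\mid f(z)=0\}$. These are free $\C[z]$-modules with bases
\[
f_n=(n+1)\int_0^yt^{n-p}(t-z)^p\,dt\quad(n\ge k),\qquad b_n=y^{n-p}(y-z)^{p+1}\quad(n>k),
\]
respectively. Both $f_n$ and $b_n$ are monic in $y$ and homogeneous of degree $n+1$ in $(y,z)$. Hence
\begin{equation}\label{leading}
\begin{aligned}
A[b_n]&=L_n-\Lambda_n-\Gamma_n+O(z),\\
A[f_n]&=L_n-\Lambda_n-\Gamma_n-(-1)^p\binom np^{-1}z^{n+1}\partial_z+O(z),
\end{aligned}
\end{equation}
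where $O(z)$ is a combination of $1$ and the $L_j$ $(n-p-1\le j<n)$ with coefficients in $z\C[z]$. Note that $z^{k+1}\fa\subset\fb+\C[z]f_k$.

\begin{lem}\label{lem_bracket}
Put $\{f,g\}=f'g-fg'+g(z)\partial_zf-f(z)\partial_zg$. If $f,g\in\fa$, then $\{f,g\}\in\fa$ and $[A[f],A[g]]=A[\{f,g\}]$. Moreover, $\{\fb,\fa\}\subset\fb$.
\end{lem}
\begin{proof}
We have
\begin{align*}
\{f,g\}&\equiv g(z)\partial_zf-f(z)\partial_zg&&\bmod y^{2r+2},\\
\{f,g\}&\equiv g(z)(\partial_y+\partial_z)f-f(z)(\partial_y+\partial_z)g&&\bmod(y-z)^{2p+2}.
\end{align*}
These congruences show that $\{f,g\}\in\fa$ and that
\[
\{f,g\}(z)=g(z)\frac{df(z)}{dz}-f(z)\frac{dg(z)}{dz},\qquad
\chi(\{f,g\})=g(z)\frac{d\chi(f)}{dz}-f(z)\frac{d\chi(g)}{dz}.
\]
Together with $[L[f],L[g]]=L[f'g-fg']$, this proves the lemma.
\end{proof}

\begin{lem}\label{lem_reduce}
Let $\mathcal M=z^\alpha e^Q\widehat V^{[s]}_{\Lambda'}$. The map $\Phi\mapsto v$ is a bijection from the vertex operators with exponents $(Q,\alpha)$ onto the set of $v\in\mathcal M$ with $A[f]v=0$ for all $f\in\fa$.
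\end{lem}
\begin{proof}
The formula
\[
(L_n*\phi)(u)=(L_n-z^{n+1}\partial_z)\phi(u)-\sum_{j\ge0}\binom{n+1}{j+1}z^{n-j}\phi(L_ju)
\]
makes $H=\mathrm{Hom}_\C(U_\Gamma,\mathcal M)$ a $\Vir$-module, and a vertex operator is a homomorphism $V^{[r]}_\Lambda\to H$. Let $R=\C[z^{\pm1}]$. Define $B[f]$ for $f\in y^{r+1}R[y]$ by $R$-linearity from $B[y^{n+1}]\phi=L_n*\phi-\Lambda_n\phi$. Vertex operators then correspond to the $\phi\in H$ killed by all $B[f]$. We have $[B[f],B[g]]=B[\{f,g\}]$. For $f\in\fa$ and $v=\phi(\ket\Gamma)$, we also have $(B[f]\phi)(\ket\Gamma)=A[f]v$.

Let $\fg=y^{r+1}(y-z)R[y]$. It acts on $R\otimes U_\Gamma$ through Taylor expansion at $z$, and on $\mathcal M$ by $L[f]-\sum_j\Lambda_jf^{(j+1)}(0)/(j+1)!$. The equations $B[\fg]\phi=0$ say that $\phi$ is a homomorphism of $\fg$-modules. Since $y$ is invertible modulo $(y-z)^{p+1}$, Taylor expansion identifies $\fg/R\fb$ with $\bigoplus_{0\le j<p}RL_j$. By the Poincar\'e--Birkhoff--Witt theorem, $R\otimes U_\Gamma$ is therefore induced from the $R\fb$-module $R\ket\Gamma$. So these homomorphisms correspond bijectively to the $v$ with $A[\fb]v=0$.

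Finally, $y^{r+1}R[y]=\fg\oplus Rf_k$ and $\{\fg,f_k\}\subset\fg$. Thus, if $\phi$ is a $\fg$-homomorphism, so is $B[f_k]\phi$, and it vanishes if and only if $A[f_k]v=0$.
\end{proof}

Put $M=V^{[s]}_{\Lambda'}$. For $i,j\ge h$, we have $[X_i,X_j]=(i-j)X_{i+j}$. For $l\geq h$, let $\fn_l$ be the Lie algebra with basis $X_n$ $(n\ge l)$, graded by $\deg X_n=n$.

\begin{lem}\label{lem_dual}
Each $X_n$ with $n\ge h$ is locally nilpotent on $M$. The map sending $u$ to the linear form $Y\mapsto\epsilon(Yu)$ is a bijection from $M$ onto the graded dual of $U(\fn_h)$.
\end{lem}
\begin{proof}
For $d=0$, this is the non-degeneracy of the Shapovalov form. Let $d>0$. Give $X_n$ the level $d/2-n$ and scalars the level $0$. The $X_n$ of positive level are the $L_n$ with $n<s$, and those of negative level are the $X_n$ with $n\ge h$. We have
\[
[X_i,X_j]=(i-j)\Lambda'_d\,\delta_{i+j,d}+(\text{terms of level less than }d-i-j).
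\]
Let $M_a$ be the span of the basis vectors \eqref{PBW} of level at most $a$. Reordering shows that $X_nM_a\subset M_{a+d/2-n}$, which gives the local nilpotency. The associated graded space is the polynomial ring in the $X_j$ $(j<s)$, on which $X_n$ $(n\ge h)$ acts as $(2n-d)\Lambda'_d\,\partial/\partial X_{d-n}$.

It follows that ordered monomials of $U(\fn_h)$ of level less than $-a$ kill $M_a$. Moreover, the pairing of $M_a$ with the finitely many ordered monomials of level at least $-a$ is a square triangular matrix with non-zero diagonal. Taking the union over $a$ proves the lemma.
\end{proof}

\begin{cor}\label{cor_H1}
Let $l\ge h$.

{\rm(i)} The map $\pi_l$ is a bijection from the space $M^{\fn_l}$ of vectors killed by $\fn_l$ onto $\C[t_h,\ldots,t_{l-1}]$.

{\rm(ii)} Let $u_n\in M$ $(n\ge l)$ be almost all zero, with $X_iu_j-X_ju_i=(i-j)u_{i+j}$. Then there is $u\in M$ such that $X_nu=u_n$ for all $n\ge l$.
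\end{cor}
\begin{proof}
The monomials $X_h^{i_h}\cdots X_{l-1}^{i_{l-1}}$ form a basis of a complement of the left ideal $U(\fn_h)\fn_l$. This gives (i). In (ii), the relations say that $X_n\mapsto u_n$ extends to a $U(\fn_l)$-linear map $U(\fn_l)\fn_l\to M$. Since $U(\fn_h)$ is free over $U(\fn_l)$, it extends further to a $U(\fn_h)$-linear map $U(\fn_h)\fn_l\to M$. Compose with $\epsilon$ and extend by zero on the complement. The resulting form vanishes in large degree, so it comes from some $u\in M$. Then $\epsilon(YX_nu)=\epsilon(Yu_n)$ for all $Y$, and hence $X_nu=u_n$.
\end{proof}

\begin{lem}\label{lem_deform}
Let $l\ge h$, and let $A_n$ $(n\ge l)$ be $\C$-linear operators on $\widehat M$ such that
\begin{itemize}
\item[(a)] $|(A_n-X_n)u|<|u|$ for $u\ne0$;
\item[(b)] $A_nu\to0$ as $n\to\infty$, for each $u$;
\item[(c)] $[A_i,A_j]-(i-j)A_{i+j}$ is a finite sum $\sum_{n\geq l}\gamma_nA_n$ with $\gamma_n\in K$, $|\gamma_n|<1$.
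\end{itemize}
Then $\pi_l$ is a norm preserving bijection from $\bigcap_n\ker A_n$ onto $\C[t_h,\ldots,t_{l-1}]((z^{1/N}))$.
\end{lem}
\begin{proof}
By (a), the leading coefficient of a solution lies in $M^{\fn_l}$. So $\pi_l$ preserves the norm of solutions, by Corollary \ref{cor_H1}(i).

Conversely, let $u^0\in M^{\fn_l}$ and start from $u=z^au^0$. Suppose that $A_nu=z^{a'}(u_n+o(1))$ for all $n$, where $a'>a$. By (b), almost all $u_n$ vanish. By (a) and (c), they satisfy the relations of Corollary \ref{cor_H1}(ii). Thus $u_n=X_nu'$ for some $u'$, and replacing $u$ by $u-z^{a'}u'$ raises $a'$ by at least $1/N$. In the limit we obtain a solution with leading term $z^au^0$. Surjectivity now follows from Corollary \ref{cor_H1}(i) by successive approximation.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm_all}}
Let $v\ne0$ satisfy $A[\fa]v=0$. By \eqref{leading}, its leading coefficient is an eigenvector of $L_n$ with eigenvalue $\Lambda_n+\Gamma_n$ for all $n>k$. By local nilpotency, this eigenvalue is $\Lambda'_n$ whenever $n\ge h$. If $d>2k$, the choice $n=d$ gives $0\neq\Lambda'_d=\Lambda_d+\Gamma_d=0$. Hence $d\le2k$, so that $h\le k+1$, and \eqref{fusion} follows.

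Now assume \eqref{fusion}. Then $d\le2k$. For $k>0$, equality means $\Lambda_{2k}+\Gamma_{2k}\ne0$, which is the stated condition on the ranks.

Let $d=2k$, so that $h=k+1$. The $K$-linear operators $A[b_n]$ $(n\ge h)$ satisfy the hypotheses of Lemma \ref{lem_deform}. Indeed, (a) is \eqref{leading}. Condition (b) holds because $b_n$ is divisible by $y^{n-p}$ and $|\chi(b_n)|\le|z|^{n-2k}$. Condition (c) follows from Lemma \ref{lem_bracket}, since $\{b_i,b_j\}\equiv(i-j)y^{i+j+1}$ modulo $z$. So the joint kernel is a line $Ku^\circ$, and the case $N=1$ shows that we may take $u^\circ\in\ket{\Lambda'}+zM[[z]]$. By Lemma \ref{lem_bracket}, $A[f_k]$ preserves this line, so $A[f_k]u^\circ=\gamma u^\circ$ with $\gamma\in\C[[z]]$. The vertex operators are thus the $v=\phi u^\circ$ whose scalar factor satisfies $f_k(z)\partial_z\phi=\gamma\phi$. As $f_k(z)$ is a non-zero multiple of $z^{k+1}$, this proves (i).

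Let $d<2k$, so that $1\le h\le k$. If $|z^kQ|>1$, then the term $f_k(z)(\partial_zQ)v$ dominates in $A[f_k]v$, and there is no non-zero solution. If $z^kQ=\beta+o(1)$, then the leading coefficient of a solution is an eigenvector of $L_k$ with eigenvalue
\[
\Lambda_k+\Gamma_k-(-1)^p\binom kp^{-1}k\beta .
\]
This must equal $\Lambda'_k$, which is \eqref{Qcond}. Conversely, under \eqref{Qcond}, the operators $(z^\alpha e^Q)^{-1}A[f_n]z^\alpha e^Q$ $(n\ge k)$ satisfy (a), (b) and (c), for the same reasons as above and because $|f_n(z)|=|z|^{n+1}$. Lemmas \ref{lem_reduce} and \ref{lem_deform} give (ii). \qed

\subsection{On a vertex operator with prescribed screening charges}

We use the notation of Theorem \ref{thm_charges}. Let $\cO=\bigoplus_{i=0}^m\C[t]((z^{1/N}))\,e_i$, where the $e_i$ are orthogonal idempotents, with the maximum norm. We regard a function of $y$ as an element of $\cO$ by substituting $y=y_i+\sigma_it$ in the $i$-th summand. Since $|\sigma_i|<d_i$, the polynomial $b$ is invertible in $\cO$, and $W'\in\cO$.

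\begin{lem}\label{lem_dense}
The subspaces $K[y]$ and $bK[y]$ are dense in $\cO$.
\end{lem}
\begin{proof}
It suffices to approximate each $e_i$ by polynomials. Order the indices $j\ne i$ by increasing $|y_j-y_i|$, and put $E=\prod_{j\ne i}((y-y_j)/(y_i-y_j))^{n_j}$. In the $i$-th summand, each linear factor is $1+o(1)$. In the $j$-th summand, the $j$-th linear factor is $o(1)$ and all later ones have norm at most one. Choosing the $n_j$ successively large, we get $E=e_i+o(1)$. Then $1-(1-E^n)^n\to e_i$.
\end{proof}

\begin{lem}\label{lem_gauss}
Let $\xi_0,\rho\in\C$. There is a unique linear form $\langle\cdot\rangle$ on $\C[\xi_1,\xi_2,\ldots]$ with $\langle1\rangle=1$ that vanishes on the images of
\[
G_n=-\xi_{n+1}+\frac12\sum_{j=0}^{n-1}\xi_j\xi_{n-1-j}-n\rho\xi_{n-1}+\sum_{j\ge1}j\xi_{j+n-1}\frac{\partial}{\partial\xi_j}\qquad(n\ge0).
\]
These images and $1$ span the whole ring. The values of the form on monomials are polynomials in $\xi_0$ and $\rho$.
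\end{lem}
\begin{proof}
Put $\deg\xi_n=n$. For a monomial $F$, the element $G_nF+\xi_{n+1}F$ has degree $\deg(\xi_{n+1}F)-2$. This proves the spanning property and uniqueness. It also defines a candidate recursively, with polynomial values, once we choose a factor of each non-constant monomial. Each required relation is then a polynomial identity in $(\xi_0,\rho)$.

Let $\tau>0$, $l\in\Z_{>0}$, $\xi_0=\tau l$ and $\rho=\tau/2-1/\tau$. Put $\xi_n=\tau\sum_{j=1}^lt_j^n$ and take the normalized expectation for the density $\prod_{i<j}|t_i-t_j|^{\tau^2}\exp(-\tau\sum_jt_j^2/2)$ on $\mathbb R^l$. Integration by parts along $\sum_jt_j^n\partial/\partial t_j$ shows that it vanishes on the image of $G_n$. So the identities hold at these points, which are Zariski dense in $\C^2$.
\end{proof}

Let $\cP$ be the polynomial ring in $\xi_{i,n}$ $(0\le i\le m,\ n\ge1)$, and put $\xi_{i,0}=\nu_i$. Denote by $G_{i,n}$ the operators of Lemma \ref{lem_gauss} in the $i$-th set of variables. Denote by $\langle\cdot\rangle:\widehat\cP\to K$ the tensor product of the forms, applied coefficientwise. For $g=\sum g_{i,n}t^ne_i\in\cO$, put $\xi[g]=\sum g_{i,n}\xi_{i,n}\in\widehat\cP$. For functions of two variables, define $\xi^{(2)}$ by linearity and continuity from $\xi^{(2)}[g(y)\tilde g(\tilde y)]=\xi[g]\xi[\tilde g]$, and let $\xi^{(2)}_{ij}$ be the contribution of the $(i,j)$-th summand. For $f\in\cO$, put
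\[
f^\sharp=\frac{f(y)-f(\tilde y)}{y-\tilde y},\qquad
\cL_f=\xi[fW']+\frac12\xi^{(2)}[f^\sharp]-\rho\xi[f']+\vartheta_f,
\]
where $\vartheta_f$ is the continuous $K$-linear derivation of $\widehat\cP$ with $\vartheta_f\xi[g]=\xi[fg']$. The expression $\cL_fF$ is continuous in $(f,F)$. Finally, put
\[
I=\sum_i\xi\Big[\Big(W(y_i+\sigma_it)-W(y_i)+\frac{t^2}2\Big)e_i\Big]
+\sum_{i<j}\xi^{(2)}_{ij}\Big[\log\Big(1+\frac{\sigma_it-\sigma_j\tilde t}{y_i-y_j}\Big)\Big].
\]
All zeros and poles of $S'$ other than $y_i$ are at distance greater than $|\sigma_i|$ from $y_i$. Factoring $S'$ therefore gives $\sigma_iS'(y_i+\sigma_it)=-t(1+o(1))$. The logarithmic terms are $o(1)$ because $|\sigma_i|<d_i$. Hence $I=o(1)$, and $e^{\pm I}\in\widehat\cP$.

\begin{lem}\label{lem_E}
The continuous $K$-linear forms on $\widehat\cP$ that vanish on the images of all $\cL_f$ $(f\in\cO)$ are the $K$-multiples of $\E(F)=\langle e^IF\rangle$.
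\end{lem}
\begin{proof}
We have
\[
\vartheta_fI=\xi[fW']+\sum_i\sigma_i^{-1}\xi[tfe_i]+\sum_{i<j}\xi^{(2)}_{ij}[f^\sharp].
\]
For $f=\sigma_it^ne_i$, it follows that $e^I\cL_fe^{-I}=\cL_f-\vartheta_fI=G_{i,n}$. These $f$ span a dense subspace of $\cO$, so Lemma \ref{lem_gauss} applies.
\end{proof}

We now express the Virasoro generators through the $P[g]$. Put $x=\sum_{n\ge1}x_ny^n$. In expressions such as $P[fx']=\sum_nnx_nP[fy^{n-1}]$, the $x_n$ stand on the left. Let $\omega_z$ be the part of $\omega$ supported at $z$, and let
\[
\tilde\chi(f)=\sum_{j\ge0}\frac{\ell_j(\mu)f^{(j+1)}(0)+\ell_j(\lambda)f^{(j+1)}(z)}{(j+1)!},
\]
which equals $\chi(f)$ on $\fa$. With $a[g]=P[g]+\omega(g)$, the free field realization reads $L[f]=a[fx']+\frac12a^{(2)}[f^\sharp]-\rho a[f']$. Applying $\omega$ in the variable $\tilde y$, we have $\omega(1/(y-\tilde y))=W'(y)$, and so
\begin{equation}\label{polypart}
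\omega(f^\sharp)=fW'-\omega\Big(\frac{f(\tilde y)}{y-\tilde y}\Big)=(fW')_+,
\end{equation}
the polynomial part of $fW'$. For $f\in y^{r+1}K[y]$, we obtain
\begin{equation}\label{Lf}
\begin{aligned}
L[f]={}&\tilde\chi(f)+\omega_z(fW_0')+\omega(fx')\\
&+P[fx']+P[(fW')_+]+\tfrac12P^{(2)}[f^\sharp]-\rho P[f'].
\end{aligned}
\end{equation}

\subsubsection{Proof of the existence in Theorem \ref{thm_charges}}
Define
\begin{equation}\label{formula}
v_\nu=Z_0Z_1\,e^{\omega(x)}\,\E\big(e^{\xi[x]}\big).
\end{equation}
For $n\ge1$, both $\omega(y^n)-\kappa_n$ and $\xi[y^n]$ are $o(1)$, and they tend to zero as $n\to\infty$. Hence $v_\nu/(Z_0Z_1)$ is an element $\ket\kappa+o(1)$ of $\widehat\F_\kappa$. Its coefficients are polynomials in $\nu,\lambda_0,\mu_0,\rho$ by Lemma \ref{lem_gauss}. The operator $P[g]$ acts on $v_\nu$ by inserting $\xi[g]$ into $\E$. Since $|\xi[g]-\sum_i\nu_ig(y_i)|=\osc(g)$, the estimates \eqref{charges} hold.

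Let $\partial$ be $\partial_z$ or, if $s=\max(p,r)$, one of the $\partial/\partial\lambda_j$ $(j\ge1)$. It acts on coefficients and fixes the $\xi_{i,n}$. Put $g=\sum_i(\partial y_i+t\,\partial\sigma_i)e_i$. Then $\partial\xi[x]=\vartheta_g\xi[x]$, and
\[
\partial(\log Z_1+I)=\xi[\partial W]+\xi[gW']+\sum_{i<j}\xi^{(2)}_{ij}[g^\sharp]+\sum_i\Big(\frac{\nu_i^2}2-\rho\nu_i\Big)\frac{\partial\sigma_i}{\sigma_i},
\]
where $\partial W$ is taken at fixed $y$. The right-hand side equals $\xi[\partial W]+\cL_g1$. Lemma \ref{lem_E} gives
\begin{equation}\label{variation}
\partial\big(Z_1\E(e^{\xi[x]})\big)=Z_1\E\big(\xi[\partial W]e^{\xi[x]}\big).
\end{equation}

Let $f\in\fa$ or, if $s=\max(p,r)$, let $f\in y^{r+1}\C[y,z]$. Put
\[
\partial_f=f(z)\partial_z+\sum_{j=0}^{p-1}\frac{f^{(j+1)}(z)}{(j+1)!}D_j.
\]
Comparison of Taylor coefficients at $z$ gives $\partial_f\,\omega_z(g)=\omega_z(fg')$ for any $g$ that is regular at $z$ and independent of $z$ and $\lambda$. Since $y^{r+1}$ divides $f$, this and \eqref{polypart} imply
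\[
\partial_f\log Z_0=\omega_z(fW_0'),\qquad\partial_f\omega(x)=\omega(fx'),\qquad\partial_fW=(fW')_+-fW'.
\]
From \eqref{Lf} and \eqref{variation}, we conclude that
\begin{equation}\label{ward}
\big(L[f]-\partial_f-\tilde\chi(f)\big)v_\nu=Z_0Z_1e^{\omega(x)}\E\big(\cL_fe^{\xi[x]}\big)=0.
\end{equation}
For $f\in\fa$, we have $\partial_f=f(z)\partial_z$, so \eqref{ward} reads $A[f]v_\nu=0$. By Lemma \ref{lem_reduce}, $v_\nu$ defines a vertex operator $\Phi_\nu$.

Let $s=\max(p,r)$. Subtracting from $L_n$ the operator in parentheses in \eqref{comrel_D} defines an action of $\Vir$ on families in $\lambda$. By \eqref{ward} with $f=y^{n+1}$ $(n\ge r)$, the family $v_\nu$ is an irregular vector of weight $\Lambda$ for this action. It therefore extends to an operator on $V^{[r]}_\Lambda$ satisfying \eqref{comrel_D}. By \eqref{jets} and Lemma \ref{lem_reduce}, this operator is $\Phi_\nu(z)$. \qed

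\subsubsection{Proof of the uniqueness in Theorem \ref{thm_charges}}\label{sec_unique}
Let $\cW$ be the $K$-vector space of all $v\in\widehat\F_\kappa$ with $A[\fb]v=0$. Every vertex operator lies in $\cW$ after its factor $z^\alpha e^Q$ is dropped. For $v\in\widehat\F_\kappa$ and a polynomial $F$ in the operators $P[g]$, put
\[
\E_v(F)=(Fv)|_{x_1=x_2=\cdots=0}.
\]
If $v=e^{\omega(x)}\psi$, then $P[y^n]$ acts on $\psi$ as $\partial/\partial x_n$ for $n\geq1$. So $\E_v$ determines $v$. For $f\in bK[y]$, the terms $\omega_z(fW_0')$ and $\omega(fx')$ in \eqref{Lf} vanish, and $fW'$ is a polynomial. Since $[P[g],P[fx']]=P[fg']$, every $v\in\cW$ satisfies
\begin{equation}\label{loop}
\E_v\Big(\big(P[fW']+\tfrac12P^{(2)}[f^\sharp]-\rho P[f']+\vartheta_f\big)F\Big)=0\qquad(f\in bK[y]),
\end{equation}
where now $\vartheta_f$ is the derivation with $\vartheta_fP[g]=P[fg']$.

Let $v$ have screening charges $\nu$. By \eqref{charges} and Lemma \ref{lem_dense}, the symmetric multilinear forms
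\[
(g_1,\ldots,g_l)\mapsto\E_v\Big(\prod_j\big(P[g_j]-\textstyle\sum_i\nu_ig_j(y_i)\big)\Big)
\]
extend continuously to $\cO^l$. They vanish when an argument is one of the $e_i$, and they are bounded by $C$ on the elements $t^ne_i$. Hence they define a continuous form $\widetilde\E$ on $\widehat\cP$ with $\widetilde\E(\prod_j\xi[g_j])=\E_v(\prod_jP[g_j])$ for all polynomials $g_j$. By \eqref{loop} and Lemma \ref{lem_dense}, $\widetilde\E$ vanishes on the images of all $\cL_f$. By Lemma \ref{lem_E}, it is a multiple of $\E$.

Restoring the exponential factors, we have $v=\phi v_\nu$ with a scalar $\phi$ in some $z^{\alpha'}e^{Q'}K$. Both $v$ and $v_\nu$ are killed by $A[f_k]$, so $\partial_z\phi=0$ and $\phi$ is a constant. \qed

\subsection{On the charge operators}

In this subsection $s=\max(p,r)$, so that $m=\min(p,r)\geq1$. The point is to derive from \eqref{loop} an estimate valid for every $v\in\cW$.

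Put $w=y-z$ if $p\le r$, and $w=y$ otherwise. Let $\delta=z^{(s+1)/(m+1)}$. By the proof of Lemma \ref{lem_saddle}, $|w(y_i)|=|y_i-y_j|=|\delta|\le|z|$ for $i\ne j$. For $g=\sum_jg_jw^j$, put $|g|_\delta=\max_j|g_j\delta^j|$, and similarly in two variables. Let $q=\prod_i(y-y_i)$ and
\[
q_n=w^jq^{l(n)},\qquad\text{where }n=j+(m+1)l(n),\quad0\le j\le m.
\]
The polynomial $q_n$ is monic of degree $n$, reduces to $y^n$, and has $|q_n|_\delta=|\delta|^n$. Consequently, $|\sum_n\gamma_nq_n|_\delta=\max_n|\gamma_n\delta^n|$.

Put $P_n=P[q_n]$. Here $P_0=\kappa_0-\lambda_0-\mu_0$ is a number. For a monomial $F=\prod_jP_{n_j}$ with all $n_j\ge1$, define
\begin{gather*}
\deg F=\sum_jn_j,\qquad\hgt F=\sum_j\big(l(n_j)+3\big),\\
\|F\|=\prod_j|\delta|^{n_j-m},\qquad\|F\|_*=\prod_j\min\big(1,|\delta|^{n_j-m}\big).
\end{gather*}
There are only finitely many monomials of bounded degree or of bounded height. The coefficient of $y^j$ in $q_n$ has norm at most $|z|^{n-j}$. Comparing $P_n$ with $P[y^n]$, we see that for every $v\in\widehat\F_\kappa$
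\begin{equation}\label{basic}
|v|=\max_F|\E_v(F)|,\qquad\E_v(F)\to0\quad(\deg F\to\infty).
\end{equation}

\begin{lem}\label{lem_rewrite}
Let $v\in\cW$, and let $F$ be a monomial with a factor $P_n$, $n>m$. Then $\E_v(F)$ is a finite sum of terms $\gamma\E_v(F')$, with $\gamma\in K$ and $F'$ a monomial, each of which satisfies the following.
\begin{itemize}
\item[(a)] $|\gamma|\le1$, and $\deg F'>\deg F$ if $|\gamma|=1$.
\item[(b)] $|\gamma|\,\|F'\|\le\|F\|$, and $\hgt F'>\hgt F$ in case of equality. The same holds for $\|\cdot\|_*$.
\item[(c)] $\hgt F'\ge\hgt F-8$.
\end{itemize}
\end{lem}
\begin{proof}
Since $b=w^{m+1}(w\pm z)^{s+1}$, we have $|b|_\delta=|\delta|^{2m+2}$. The polynomial $bS'/q$ reduces to $\kappa_s+\cdots+\kappa_1y^{s-1}$. The polynomial $b(W'-S')$ reduces to a multiple of $y^{s+m+1}$, and $|b(W'-S')|_\delta\le|\delta|^{2m+1}$. Hence
\[
bW'=\kappa_sq+\tilde q,\qquad|\tilde q|_\delta<|\delta|^{m+1},
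\]
and the reduction of $\tilde q$ is divisible by $y^{m+2}$. Write $F=P_nG$ and take $f=bq_{n-m-1}$ in \eqref{loop}:
\[
-\kappa_s\E_v(F)=\E_v\Big(\big(P[\tilde qq_{n-m-1}]-\rho P[f']+\tfrac12P^{(2)}[f^\sharp]\big)G+\vartheta_fG\Big).
\]
Here $\vartheta_f$ replaces one factor $P_j$ of $G$ by $P[fq_j']$. Expand the four polynomials $\tilde qq_{n-m-1}$, $f'$, $f^\sharp$ and $fq_j'$ in the basis $q_i$, without collecting terms.

All coefficients have norm at most one. As $f$ reduces to $y^{n+s+1}$, the reductions of the first three polynomials contain only monomials of degree greater than $n$, and that of the fourth only monomials of degree greater than $n+j$. This proves (a).

Put $l=l(n)$. Since $q^{l-1}$ divides $q_{n-m-1}$, the first two polynomials involve only $q_i$ with $l(i)\ge l-2$. The third involves only $q_i(y)q_{i'}(\tilde y)$ with $l(i)+l(i')\ge l-2$. The fourth involves only $q_i$ with $l(i)\ge l+l(j)-2$. This proves (c).

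Finally,
\[
|\tilde qq_{n-m-1}|_\delta<|\delta|^n,\qquad|f'|_\delta,\ |f^\sharp|_\delta\le|\delta|^{n+m},\qquad|fq_j'|_\delta\le|\delta|^{n+m+j}.
\]
Also $\|P_n\|_*=\|P_n\|$, and $|\delta|^i\le\|P_i\|_*\le\|P_i\|$ for all $i\geq1$. These give both inequalities in (b). They are strict, except possibly for the terms $P_iP_{i'}G$ with $i,i'\ge1$ that come from $f^\sharp$. For those terms, $\hgt(P_iP_{i'})\ge l+4>\hgt P_n$.
\end{proof}

\begin{lem}\label{lem_decay}
If $v\in\cW$, then $|\E_v(F)|/\|F\|_*\to0$ as $\deg F\to\infty$.
\end{lem}
\begin{proof}
Let $\eta>0$ and $\theta=|z|^{1/(8N)}$, and put $B(F)=\|F\|_*\max(\eta,C\theta^{\hgt F})$. By \eqref{basic}, we can choose $C$ so that
\begin{equation}\label{bound}
|\E_v(F)|\le B(F)
\end{equation}
for all monomials in $P_1,\ldots,P_m$, since these have $\|F\|_*=1$. It suffices to prove \eqref{bound} for all monomials. A strict inequality in Lemma \ref{lem_rewrite}(b) gains at least a factor $|z|^{1/N}=\theta^8$. Hence (b) and (c) give $|\gamma|B(F')\le B(F)$ for every term.

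Suppose that \eqref{bound} fails. By \eqref{basic}, we can choose a counterexample $F$ with $|\E_v(F)|$ maximal and, subject to this, with maximal degree. It has a factor $P_n$ with $n>m$. Some term in Lemma \ref{lem_rewrite} satisfies
\[
|\gamma\E_v(F')|\ge|\E_v(F)|>B(F)\ge|\gamma|B(F').
\]
So $F'$ is also a counterexample, and (a) contradicts the choice of $F$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm_J}}
Call a sequence of polynomials $g_n$ \emph{negligible} if $|g_n|_\delta$ is bounded and the $g_n$ are divisible by powers of $q$ tending to infinity. Let $v\in\cW$. Since $\|G\|_*\le1$ for every monomial $G$, Lemma \ref{lem_decay} and \eqref{basic} show that $|Fv|/\|F\|\to0$ as $\deg F\to\infty$. Thus, for a negligible sequence,
\begin{equation}\label{negl}
P[g_n]v\to0,\qquad P[g_n]P[g]v\to0\quad\text{uniformly for }|g|_\delta\le1.
\end{equation}

We have $|e_{i,n}|_\delta\le1$ and $e_{i,n}\equiv\delta_{i,j}$ modulo $(y-y_j)^n$. Hence the sequences
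\[
e_{i,n+1}-e_{i,n},\qquad\sum_ie_{i,n}-1,\qquad e_{i,n}',\qquad\partial_ze_{i,n}
\]
are negligible. By \eqref{negl}, the limits $J_iv$ exist and their sum is $P[1]v$. For $f\in\fa$, we have $[a[g],L[f]]=a[fg']$ and $\omega(fg')=f(z)\omega_z(g')$, which give
\[
[P[g],A[f]]=P[fg'+f(z)\partial_zg].
\]
Taking $g=e_{i,n}$ and using \eqref{negl}, we see that $J_i$ preserves $\cW$ and maps vertex operators to vertex operators. By the second part of \eqref{negl}, the double sequence $P[e_{i,n}]P[e_{j,n'}]v$ converges. Its two iterated limits are $J_iJ_jv$ and $J_jJ_iv$, so the $J_i$ commute.

In $\cO$ we have $E_i=e_i+o(1)$, so $\osc(e_{i,n})\to0$. Hence \eqref{charges} gives $J_iv_\nu=\nu_iv_\nu$. It remains to show that $v\in\cW$ vanishes if $J_iv=\nu_iv$ for all $i$ and $\E_v(1)=0$. Indeed, the joint eigenspace in $\cW$ is then a line over $K$, and we conclude as at the end of Section \ref{sec_unique}.

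Suppose that $v\ne0$. Since $\|F\|_*\le\|F\|$, Lemma \ref{lem_decay} lets us choose a monomial $F$ with $|\E_v(F)|/\|F\|$ maximal and, subject to this, with maximal height. Then $F\ne1$, and by Lemma \ref{lem_rewrite}(b) it has no factor $P_n$ with $n>m$. So $F=P_nG$ with $1\le n\le m$. For $j\ge1$, the polynomial $g=w^n-\sum_iw(y_i)^ne_{i,j}$ is divisible by $q$, and $|g|_\delta\le|\delta|^n$. We have
\[
\E_v(F)=\E_v(P[g]G)+\sum_i\nu_iw(y_i)^n\E_v(G)+\sum_iw(y_i)^n\E_v\big((P[e_{i,j}]-\nu_i)G\big).
\]
The first term has norm less than $|\E_v(F)|$, because $P[g]G$ is a sum of terms $\gamma F'$ with $|\gamma|\,\|F'\|\le\|F\|$ and $\hgt F'>\hgt F$. The second has norm less than $|\E_v(F)|$, because $|\delta|^n\|G\|<\|F\|$. The third tends to zero as $j\to\infty$. This is a contradiction. \qed

\section{Irregular conformal blocks}

\subsection{Definition}

The blocks of \cite[Section 3]{N15} have irregular singular points only at $0$ and $\infty$. Theorem \ref{thm_charges} removes this restriction. Take $\mu$ of positive rank and $\lambda^{(1)},\ldots,\lambda^{(l)}$ of integer ranks $p_1,\ldots,p_l\geq0$. Assume that none of the partial sums $(\mu_n+\lambda^{(1)}_n+\cdots+\lambda^{(j)}_n)_{n\ge1}$ vanishes identically. Starting from $\F_\mu$, let $\Phi_j$ be the operator of Theorem \ref{thm_charges} with arbitrary screening charges if $p_j>0$. If $p_j=0$, let it be the operator of \cite{N15} with dimension $\ell_0(\lambda^{(j)})$, which changes only the eigenvalue of $a_0$, by an arbitrary amount.

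For a finite sequence $\mu^\infty=(\mu^\infty_n)_{n\geq1}$, let $\langle\mu^\infty|$ be evaluation at $x_n=\mu^\infty_n/n$. Then $\langle\mu^\infty|a_{-n}=\mu^\infty_n\langle\mu^\infty|$, so it is a dual irregular vector, or a dual highest weight vector if $\mu^\infty=0$. We define the irregular conformal block as
\[
\langle\mu^\infty|\cdot\big(\Phi_l(z_l)\cdots\Phi_1(z_1)\ket\mu\big).
\]
Each coefficient produced by $\Phi_j(z_j)$ is a vector of the module on which $\Phi_{j+1}(z_{j+1})$ acts. The block is therefore a well-defined iterated formal series, expanded first in $z_1$, then in $z_2$, and so on. It is determined up to a constant by the parameters and the screening charges, and each of the points $0,z_1,\ldots,z_l,\infty$ may be irregular.

\subsection{Two singular points of rank one}

We illustrate the construction in the case $p=r=s=1$, where non-uniqueness was first observed. Put $\mu_1=A^2$ and $\lambda_1=-B^2$ with $AB\ne0$ and $A^2\ne B^2$. Labelling the two critical points by signs, we have
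\[
y_\pm=\frac{Az}{A\mp B},\qquad S(y_\pm)=-\frac{(A\mp B)^2}z,\qquad\sigma_\pm^2=\mp\frac{ABz^3}{2(A\mp B)^4}.
\]
Thus $Z_0Z_1$ is a constant multiple of $z^\alpha e^Q$, where
\begin{align*}
Q&=\frac{\lambda_1\mu_1}{z^2}+\frac{\lambda_1\mu_0-\lambda_0\mu_1-\nu_+(A-B)^2-\nu_-(A+B)^2}z,\\
\alpha&=\lambda_0\mu_0+\Big(\lambda_0+\mu_0-\frac32\rho\Big)(\nu_++\nu_-)+\nu_+\nu_-+\frac34(\nu_+^2+\nu_-^2).
\end{align*}
The coefficient of $z^{-2}$ is the one required by \eqref{Qcond}. By Theorem \ref{thm_all}, the commutation relations leave the coefficient of $z^{-1}$, the exponent $\alpha$ and a whole scalar series undetermined. The two screening charges fix all of them.

If $\kappa_0=2\rho$ and $\mu^\infty=0$, then $\langle\mu^\infty|$ is killed by $L_0$ and $L_{\pm1}$, so the only singular points are $0$ and $z$. Evaluating \eqref{formula} to first order, we find that the block is a constant multiple of
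\[
z^\alpha e^Q\Big(1-\frac{\nu_+-\nu_-}{32AB}\big(2(\lambda_0-\mu_0)^2+\nu_+\nu_-+\rho(\nu_++\nu_-)-2\rho^2-1\big)z+O(z^2)\Big).
\]
Two singular points of rank one correspond to the third Painlev\'e equation. For that equation, \cite[Section 3.1]{N18} uses instead a block with two regular points and one point of rank $1/2$. Its first correction, in a variable that we call $\zeta$, is
\[
\Big(\frac{\beta^3}{256}+\frac\beta{64}(c+1-4\Delta-32\Delta')\Big)\zeta^{1/2}.
\]
For every $c$, this agrees with our first correction under $\zeta^{1/2}=z/(\sqrt2AB)$ and
\[
\beta=\sqrt2(\nu_+-\nu_-),\qquad\Delta=\frac{(\lambda_0+\mu_0-4\rho)^2}8-\frac{\rho^2}2,\qquad\Delta'=\frac{(\lambda_0-\mu_0)^2}8-\frac{\rho^2}2.
\]
We have not compared the two series beyond this order.

\end{document}
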